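\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Pw}{\mathcal P_\omega}
\newcommand{\Kw}{\mathcal K_\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\Ev}{\mathcal E}
\newcommand{\BL}{\operatorname{BiLip}}
\newcommand{\SQS}{\operatorname{SQS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\db}{\bar\partial}
\newcommand{\hk}{\widehat k}

\begin{document}

\title{Sparse Sets, Boundary Shadows, and Classification of Spectral
Transformations Preserving Countable Orbit Frames}
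\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}\enspace
Let $\Pw$ consist of the mappings $\Phi:\D\to\D$ such that $A$ and $\Phi(A)$
have the same countable families of orbit frame generators for every diagonal
operator $A$ with eigenvalues in $\D$. We give a complete geometric description
of $\Pw$, solving a problem left open by J.~Wu. Call a set sparse if it lies
within bounded hyperbolic distance of a Carleson interpolating sequence. We
prove that $\Phi\in\Pw$ if and only if $\Phi$ is a uniform homeomorphism for
the pseudohyperbolic metric, $1-|\Phi(z)|^2\asymp1-|z|^2$, and, for every
$\varepsilon>0$, the mapping $\Phi$ is within $\varepsilon$ of a disk
automorphism on each hyperbolic unit disk whose center is outside a sparse set.
The boundary maps that occur are exactly the orientation preserving bilipschitz
homeomorphisms of the circle, and $\Pw\cong\Kw\rtimes\BL^+(\T)$ with an explicit
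kernel $\Kw$.

We also classify all mappings that preserve Carleson sequences in both
directions, assuming neither continuity nor comparability of boundary defects.
They form the monoid $\mathcal K\rtimes\SQS(\T)$, where $\mathcal K$ is Wu's
boundary shadow kernel and $\SQS(\T)$ is the group of strongly quasisymmetric
homeomorphisms.

\section{Introduction}

Write $\rho(z,w)=|z-w|/|1-\bar wz|$ for the pseudohyperbolic distance in the
unit disk $\D$. An indexed family $\Lambda=(\lambda_j)\subset\D$ is a
\emph{Carleson sequence}, written $\Lambda\in\mathcal C$, if
$\inf_j\prod_{k\ne j}\rho(\lambda_j,\lambda_k)>0$. Finite families are allowed,
and images of families keep their repetitions. These are the interpolating
sequences for $H^\infty$ \cite{Carleson,Garnett}. Let $\mathcal Q$ be the class
of all mappings $\Phi:\D\to\D$ such that
$\Lambda\in\mathcal C\Leftrightarrow\Phi(\Lambda)\in\mathcal C$ for every
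$\Lambda$. By Astala and Zinsmeister \cite{AZ} and Gonz\'alez and Nicolau
\cite{GN}, a quasiconformal self-map of the disk lies in $\mathcal Q$ exactly
when its boundary map is strongly quasisymmetric, that is, absolutely continuous
with an $A_\infty$ density.

Carleson sequences also govern frames of operator orbits \cite{ACMT,CMPP}. Let
$A=\sum_j\lambda_jP_j$ be a diagonal operator on a separable Hilbert space, with
infinitely many distinct eigenvalues $\lambda_j\in\D$ of arbitrary
multiplicities, and put $\Phi(A)=\sum_j\Phi(\lambda_j)P_j$. For
$m\in\{1,2,\dots,\omega\}$, let $\mathcal G_m(A)$ be the set of families $(f_i)$
of $m$ vectors for which $\{A^nf_i\}_{n\ge0,\,i}$ is a frame. Here $\omega$
means countably many. Let $\mathcal P_m$ be the class of mappings with
$\mathcal G_m(\Phi(A))=\mathcal G_m(A)$ for all such $A$.

These classes were introduced by Wu \cite{Wu1}. For finite $m$, Wu proved that
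$\mathcal P_m$ equals
\[
\mathcal P=\{\Phi\in\mathcal Q:\ 1-|\Phi(z)|^2\asymp1-|z|^2\},
\]
that each $\Phi\in\mathcal P$ has a bilipschitz boundary map $h_\Phi$, its
\emph{boundary shadow}, and that $\mathcal P\cong\mathcal K\rtimes\BL(\T)$ with
an explicit kernel $\mathcal K$. Two classification problems were left open
there.

The first concerns $\Pw$. It is shown in \cite{Wu1} that every member of $\Pw$
is a \emph{uniform homeomorphism}, meaning a bijection of $\D$ which, together
with its inverse, is uniformly continuous for $\rho$. Moreover, $\Pw$ contains
the homeomorphisms that differ from an automorphism by $o(1-|z|)$, and it does
not contain $z\mapsto\bar z$. The last fact rests on Rydhe's work \cite{Rydhe}
on Carleson embeddings in infinite dimensions, a setting in which the usual
testing condition is insufficient \cite{NTV}. All the members of $\Pw$ found in
\cite{Wu1} have M\"obius boundary values. The second problem concerns
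$\mathcal Q$ itself. Its continuous members have since been determined by Wu
\cite{Wu2}: they are the uniform homeomorphisms with strongly quasisymmetric
boundary maps.

We solve both problems. Call $X\subset\D$ \emph{sparse} if it lies in a bounded
hyperbolic neighborhood of a Carleson sequence. Call a function $\beta\ge0$ on
$\D$ \emph{negligible} if $\{\beta>\varepsilon\}$ is sparse for every
$\varepsilon>0$. With $B(a,R)$ the closed hyperbolic disk of center $a$ and
radius $R$, put
\[
\alpha_\Phi(a)=\inf_{\varphi\in\Aut(\D)}\ \sup_{z\in B(a,1)}
\rho\bigl(\Phi(z),\varphi(z)\bigr).
\]
Our main result, Theorem~\ref{thm:main}, states that for an arbitrary mapping
$\Phi:\D\to\D$,
\[
\Phi\in\Pw\quad\Longleftrightarrow\quad
\begin{gathered}
\Phi\text{ is a uniform homeomorphism},\\
1-|\Phi(z)|^2\asymp1-|z|^2,\text{ and $\alpha_\Phi$ is negligible}.
\end{gathered}
\]
The boundary shadows of these mappings fill the whole group $\BL^+(\T)$ of
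orientation preserving bilipschitz homeomorphisms. In fact
$\Pw\cong\Kw\rtimes\BL^+(\T)$, where $\Kw$ consists of the uniform
homeomorphisms $\Psi$ for which $\rho(\Psi(z),z)$ is negligible. The radial
extension used in \cite{Wu1} cannot provide this splitting, since it belongs to
$\Pw$ only for rotations. We use instead an extension $T_h$ defined by the action
of $h$ on arcs.

Our second result, Theorem~\ref{thm:Q}, removes the hypothesis on boundary
defects from the structure theorem of \cite{Wu1}, and the continuity hypothesis
from the boundary characterization of \cite{Wu2}. It states that
\[
\mathcal Q=\{\Psi\circ T_h:\Psi\in\mathcal K,\ h\in\SQS(\T)\}
\cong\mathcal K\rtimes\SQS(\T),
\]
where $\SQS(\T)$ is the group of strongly quasisymmetric homeomorphisms of either
orientation.

Several of our tools have classical sources. Sufficiency in the main theorem
comes from a weighted solution formula for $\db$, in the manner of Berndtsson
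and Andersson \cite{BA}, with an exponential factor modeled on that of Jones
\cite{Jones}. Our factor is a positive definite kernel depending on a large
parameter, and this is what allows lower frame bounds to be transferred.
Necessity uses harmonic measure in the disk with small disks removed. The link
between such measures and interpolation is due to Garnett, Gehring and Jones
\cite{GGJ}; see also \cite{OS}. Extensions by convolution whose $\db$ derivative
satisfies a Carleson condition go back to \cite{Semmes,FKP}, and extensions
compatible with composition were constructed on the line by Ibragimov \cite{Ib}.
The rescaling argument in Section~6 adapts that of \cite[Theorem~4.3]{Wu1}.

Section~2 contains geometric preliminaries and the reduction to finite matrices.
Sections~3 and~4 prove sufficiency and necessity, respectively. Section~5
assembles the classification of $\Pw$ and gives its consequences. Section~6
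treats $\mathcal Q$.

\section{Sparse Sets, Arc Extensions, and Finite Kernel Data}

In this section we describe sparse sets by a Carleson condition, construct the
extension $T_h$, and record the results on $\Pw$ that we take from \cite{Wu1}.

Put
\[
\delta(z)=1-|z|^2,\qquad b_a(z)=\frac{z-a}{1-\bar az},\qquad
\hk_a(z)=\frac{\delta(a)^{1/2}}{1-\bar az}.
\]
Let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance, $dA$ normalized
area, and $d\tau=dA/\delta^2$ the invariant measure. If $d(z,z')\le R$, then,
with constants depending only on $R$,
\begin{equation}\label{eq:local}
\delta(z)\asymp\delta(z'),\qquad |z-z'|\asymp\rho(z,z')\delta(z),\qquad
|1-\bar wz|\asymp|1-\bar wz'|\quad(w\in\D).
\end{equation}
Conversely, $\delta(z)\asymp\delta(z')$ and $|z-z'|\lesssim\delta(z)$ give a
bound for $d(z,z')$. A measurable function $p\ge0$ is a \emph{Carleson density}
if
\[
\|p\|_*:=\sup_{z\in\D}\int_\D\bigl(1-\rho(z,a)^2\bigr)p(a)\,d\tau(a)<\infty .
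\]
Equivalently, $p\,dA/\delta$ is a Carleson measure \cite[Chapter~VI]{Garnett}.

\begin{lem}\label{lem:sparse}
\begin{enumerate}[\rm(i)]
\item A set is sparse if and only if the indicator of its open hyperbolic
$1$-neighborhood is a Carleson density. Subsets, finite unions and bounded
neighborhoods of sparse sets are sparse. A separated sparse set is a Carleson
sequence.
\item If $p$ is a Carleson density and $R>0$, then
$a\mapsto\int_{B(a,R)}p\,d\tau$ is negligible.
\item A sparse set does not contain hyperbolic disks of arbitrarily large radius.
\end{enumerate}
\end{lem}

\begin{proof}
A separated sequence $(a_n)$ is Carleson if and only if
$\sup_z\sum_n(1-\rho(z,a_n)^2)<\infty$. By \eqref{eq:local}, for any fixed $R>0$
this holds if and only if the indicator of $\bigcup_nB(a_n,R)$ is a Carleson
density. Passing to a maximal $1$-separated subset gives (i). For (ii), choose a
maximal $3R$-separated subset $(a_n)$ of the set where the integral exceeds
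$\varepsilon$. Then $\varepsilon\sum_n(1-\rho(z,a_n)^2)\lesssim\|p\|_*$. Finally,
$\int_{B(z,R)}(1-\rho(z,a)^2)\,d\tau(a)=\int_{B(0,R)}dA/\delta\to\infty$ as
$R\to\infty$, so (iii) follows from (i).
\end{proof}

Let $\U$ be the group of uniform homeomorphisms $\Phi$ with
$\delta\circ\Phi\asymp\delta$. By subdividing geodesics, every uniform
homeomorphism satisfies $d(\Phi(z),\Phi(w))\lesssim1+d(z,w)$, and so does its
inverse. The next lemma is known \cite{Wu1,Wu2}; we include the short proof.

\begin{lem}\label{lem:U}
Each $\Phi\in\U$ extends to a homeomorphism of $\overline\D$. Its boundary map
$h_\Phi$ is bilipschitz, and $|\Phi(r\zeta)-h_\Phi(\zeta)|\lesssim1-r$ for
$\zeta\in\T$. Two members of $\U$ with the same boundary map are at bounded
hyperbolic distance from each other.
\end{lem}

\begin{proof}
By \eqref{eq:local}, $|\Phi(z)-\Phi(w)|\lesssim\delta(z)$ whenever $d(z,w)$ is
bounded. Summing a geometric series along a radius gives the radial limit and the
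stated estimate. Comparing $r\zeta$ and $r\eta$ with $r=1-|\zeta-\eta|/2$ shows
that $h_\Phi$ is Lipschitz. Thus $\Phi$ extends continuously. So does
$\Phi^{-1}$, and the two extensions are mutually inverse. The last assertion
follows from the estimate and the remark after \eqref{eq:local}.
\end{proof}

Let $\Kw$ be the class of uniform homeomorphisms $\Psi$ for which
$\rho(\Psi(z),z)$ is negligible. By Lemma~\ref{lem:sparse}(iii), every point is
within bounded distance of a point where $\rho(\Psi(z),z)\le\frac12$. Hence
$\sup_zd(\Psi(z),z)<\infty$. It follows that $\Psi\in\U$, that $h_\Psi=\id$, and
that $\Psi^{-1}\in\Kw$.

For $z=re^{ix}\neq0$, let $I_z$ be the closed arc with midpoint $e^{ix}$ and
length $2\pi(1-r)$. Every proper nondegenerate closed arc arises from exactly one
$z$. For a homeomorphism $h$ of $\T$, define its \emph{arc extension} by
\[
T_h(0)=0,\qquad I_{T_h(z)}=h(I_z)\quad(z\ne0).
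\]
This is a homeomorphism of $\D$ with boundary values $h$. Clearly $T_{\id}=\id$
and $T_{g\circ h}=T_g\circ T_h$.

\begin{lem}\label{lem:arc}
If $h$ is quasisymmetric, of either orientation, then $T_h$ is a uniform
homeomorphism. If $h$ is bilipschitz, then $T_h\in\U$.
\end{lem}

\begin{proof}
For $|z_n|\to1$, one has $\rho(z_n,w_n)\to0$ if and only if the symmetric
difference of $I_{z_n}$ and $I_{w_n}$ has length $o(|I_{z_n}|)$. Quasisymmetric
maps preserve this relation. Together with continuity on compact sets, this shows
that $T_h$ and $T_{h^{-1}}$ are uniformly continuous. For the second assertion,
note that
\begin{equation}\label{eq:ratio}
\frac{1-|T_h(z)|}{1-|z|}=\frac{|h(I_z)|}{|I_z|}.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lem:model}
Let $h\in\BL^+(\T)$. There is a smooth function $\Theta_0:\D\to\mathbb C$ with
bounded gradient such that $|\db\Theta_0|^2$ is a Carleson density and
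$|\Theta_0-T_h|/\delta$ is bounded and negligible.
\end{lem}

\begin{proof}
Write $h(e^{ix})=e^{iH(x)}$ with $H$ increasing and Lipschitz. For
$z=(1-t)e^{ix}$ we have $T_h(z)=(1-\ell^0)e^{i\theta^0}$, where
\[
\theta^0=\frac{H(x+\pi t)+H(x-\pi t)}2,\qquad
\ell^0=\frac{H(x+\pi t)-H(x-\pi t)}{2\pi}.
\]
Fix an even $\phi\in C_c^\infty(\mathbb R)$ with integral $1$, and set
\[
\theta=\int\phi(s)H(x+ts)\,ds,\qquad
\ell=t\int\phi(s)H'(x+ts)\,ds=-\int\phi'(s)H(x+ts)\,ds .
\]
Put $\Theta_0=(1-\ell)e^{i\theta}$ near $\T$, and multiply by a smooth cutoff so
that $\Theta_0$ vanishes for $|z|\le\frac12$. The first derivatives of $\theta$
and $\ell$ are bounded, and $\ell=O(t)$. Since
$\db=\frac12e^{ix}(-\partial_t+\frac i{1-t}\partial_x)$, near $\T$ we obtain
\[
|\db\Theta_0|\lesssim|\ell_t-\theta_x|+|\ell_x+\theta_t|+t,\qquad
|\Theta_0-T_h|\lesssim|\ell-\ell^0|+|\theta-\theta^0|.
\]

Each of the four functions $\ell_t-\theta_x$, $\ell_x+\theta_t$,
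$(\ell-\ell^0)/t$ and $(\theta-\theta^0)/t$ has the form
$\int\psi(s)H'(x+ts)\,ds$. Here $\psi$ is compactly supported, of bounded
variation, and independent of $H$. All four vanish when $H(x)=x$, so in each case
$\int\psi=0$. Thus $|\widehat\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$.
Plancherel's theorem, applied to the restriction of $H'$ to a fixed dilate of an
interval $J$, gives
\[
\int_0^{|J|}\!\!\int_J\Bigl|\int\psi(s)H'(x+ts)\,ds\Bigr|^2\,\frac{dx\,dt}t
\lesssim\|H'\|_\infty^2|J|.
\]
Therefore $|\db\Theta_0|^2$ and $\beta^2$ are bounded Carleson densities, where
$\beta=|\Theta_0-T_h|/\delta$. The function $\beta$ is uniformly continuous for
$\rho$, so it is negligible by Lemma~\ref{lem:sparse}(ii).
\end{proof}

By \emph{finite data} we mean a list $\Lambda=(\lambda_j)_{j=1}^n$ in $\D$, with
repetitions allowed, and vectors $v_1,\dots,v_n$ in a finite dimensional Hilbert
space $E$. Define $\Ev_\Lambda:H^2(\D;E)\to\mathbb C^n$ and $G_\Lambda$ by
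\[
\Ev_\Lambda g=\bigl(\langle g(\lambda_j),v_j\rangle\bigr)_j,\qquad
G_\Lambda=\Ev_\Lambda\Ev_\Lambda^*
=\Bigl[\frac{\langle v_k,v_j\rangle}{1-\lambda_j\bar\lambda_k}\Bigr]_{j,k}.
\]
The vectors $v_j$ stay fixed when the points are moved. We use three results of
\cite{Wu1}.
\begin{enumerate}[(W1)]
\item $\Pw\subset\U$ (Theorem~2.8 and Proposition~7.1 there).
\item $\Phi\in\Pw$ if and only if for each $\kappa\ge1$ there are
$0<c_\kappa\le C_\kappa<\infty$ with the following property. For all finite data,
if one of $G_\Lambda$ and $G_{\Phi(\Lambda)}$ lies between $I$ and $\kappa I$,
then the other lies between $c_\kappa I$ and $C_\kappa I$ (Theorem~7.8).
\item If $|\lambda_j'-\lambda_j|\le\eta(1-|\lambda_j|)$ for all $j$, where
$\eta\le\frac14$, then
$\|\Ev_{\Lambda'}-\Ev_\Lambda\|\le12\eta\|\Ev_\Lambda\|$ (proof of Theorem~7.4).
\end{enumerate}
By (W1) and (W2), $\Pw$ is a group. It is convenient to separate the two frame
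bounds.

\begin{lem}\label{lem:UL}
A mapping $\Phi\in\U$ belongs to $\Pw$ if and only if both $\Phi$ and
$\Phi^{-1}$ have the following properties, with constants independent of the
finite data.
\begin{enumerate}
\item[\rm(U)] $\|\Ev_{\Phi(\Lambda)}\|\le C_\Phi\|\Ev_\Lambda\|$.
\item[\rm(L)] For every $a>0$ there is $c>0$ such that $G_\Lambda\le I$ and
$G_{\Phi(\Lambda)}\ge aI$ imply $G_\Lambda\ge cI$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi\in\Pw$ and $G_\Lambda\le I$. Replace $v_j$ by
$v_j\oplus\delta(\lambda_j)^{1/2}e_j$, with $(e_j)$ orthonormal. This adds $I$ to
$G_\Lambda$ and a positive matrix to $G_{\Phi(\Lambda)}$. So (W2) with $\kappa=2$
gives (U). Then (L) follows from (U) and (W2) by scaling the vectors. The same
applies to $\Phi^{-1}$.

Conversely, let $I\le G_\Lambda\le\kappa I$. Then (U) for $\Phi$ bounds
$G_{\Phi(\Lambda)}$ above, and (L) for $\Phi^{-1}$ bounds it below after scaling.
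By symmetry, the condition in (W2) holds.
\end{proof}

\section{Preservation by Almost Holomorphic Mappings}

We now prove that $\Pw$ contains $\Kw$ and every $T_h$ with $h\in\BL^+(\T)$. We
first approximate these mappings by smooth ones. We then correct compositions
with the smooth mappings by solving a $\db$ equation.

\begin{definition}
A smooth mapping $\Theta:\D\to\D$ is \emph{tame} if its gradient is bounded,
$|\db\Theta|^2$ is a Carleson density, and $\Theta$ is at bounded hyperbolic
distance from a member of $\U$. It need not be injective.
\end{definition}

\begin{lem}\label{lem:approx}
Let $\Phi\in\U$ and $h=h_\Phi\in\BL^+(\T)$, and suppose that $\rho(\Phi,T_h)$ is
negligible. For every $\eta\in(0,\frac14]$ there is a tame $\Theta$ with
$|\Theta-\Phi|\le\eta(1-|\Phi|)$.
\end{lem}

\begin{proof}
Let $\Theta_0$ be as in Lemma~\ref{lem:model}, and put $Z=\Phi-\Theta_0$. By
Lemma~\ref{lem:U} and \eqref{eq:local}, the function $|Z|/\delta$ is bounded and
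negligible. Given $\varepsilon>0$, choose $s\in(0,1)$ such that
$|Z(z)-Z(z')|\le\varepsilon\delta(z)$ whenever $d(z,z')\le s$. Take a smooth
partition of unity $(\chi_i)$ of bounded overlap, with $\chi_i$ supported in
$B(z_i,s)$ and $|\nabla\chi_i|\le C_s/\delta$. Set
\[
J=\{i:|Z(z_i)|>\varepsilon\delta(z_i)\},\qquad
\Theta=\Theta_0+\sum_{i\in J}Z(z_i)\chi_i .
\]
Then $|\Theta-\Phi|\le C\varepsilon\delta$ with $C$ absolute, which gives the
required estimate for small $\varepsilon$. The gradient of $\Theta$ is bounded,
and $\db\Theta=\db\Theta_0$ outside the $1$-neighborhood of the sparse set
$\{z_i:i\in J\}$. By Lemma~\ref{lem:sparse}(i), $\Theta$ is tame.
\end{proof}

For a bounded Carleson density $p$ and $M\ge16$, define
\begin{gather*}
\Gamma(z,w)=\exp\Bigl(-M\int_\D\bigl(1-b_a(z)\overline{b_a(w)}\bigr)
p(a)\,d\tau(a)\Bigr),\\
\gamma(z)=\Gamma(z,z)^{1/2},\qquad
\widehat\Gamma(z,w)=\frac{\Gamma(z,w)}{\gamma(z)\gamma(w)} .
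\end{gather*}

\begin{lem}\label{lem:kernel}
The kernel $\Gamma$ is positive definite and holomorphic in $z$, and
$e^{-M\|p\|_*/2}\le\gamma\le1$. Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:small}
\int_\D\frac{\delta(\zeta)^2}{|1-\bar\zeta z|^4}\,
\frac{|\widehat\Gamma(z,\zeta)|^2}{\rho(z,\zeta)}\,p(\zeta)\,dA(\zeta)
\le C(1+\|p\|_\infty)M^{-1/4},\qquad z\in\D .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
1-b_a(z)\overline{b_a(w)}=\frac{(1-z\bar w)\,\delta(a)}{(1-\bar az)(1-a\bar w)},
\qquad \int\delta p\,d\tau\le\|p\|_* .
\]
So the integral defining $\Gamma$ converges and is holomorphic in $z$. If it is
restricted to $|a|\le r$, the resulting kernel is a positive multiple of the
exponential of a positive definite kernel. Letting $r\uparrow1$ shows that
$\Gamma$ is positive definite. The bounds on $\gamma$ follow from
$|b_a(z)|=\rho(z,a)$. Expanding the square gives
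\[
|\widehat\Gamma(z,\zeta)|^2
=\exp\Bigl(-M\int|b_a(z)-b_a(\zeta)|^2p(a)\,d\tau(a)\Bigr).
\]

Fix $z$. Put $s(a)=|1-\bar az|$ and $t(a)=\delta(a)/s(a)\le2$. Let $\mu$ be the
finite measure $t^2p\,d\tau$, and let $V(\zeta)=\mu\{a:s(a)\le s(\zeta)\}$. If
$s(a)\le s(\zeta)$, then $|1-\bar a\zeta|\le s(a)+|z-\zeta|\le2s(\zeta)$. For
such $a$,
\[
|b_a(z)-b_a(\zeta)|=t(a)\,\frac{\rho(z,\zeta)s(\zeta)}{|1-\bar a\zeta|}
\ge\tfrac12t(a)\rho(z,\zeta).
\]
Therefore
$|\widehat\Gamma(z,\zeta)|^2\le\exp(-\frac14M\rho(z,\zeta)^2V(\zeta))$. Since
$\mu\{V\le u\}\le u$ for all $u\geq0$, we have $\int e^{-cV}d\mu\le1/c$ for every
$c>0$.

The integral in \eqref{eq:small} equals
$\int t^4\rho^{-1}|\widehat\Gamma|^2p\,d\tau$. Put $r=M^{-1/4}\le\frac12$. The
region $\rho(z,\zeta)<r$ contributes at most
$16\|p\|_\infty\int_{|\zeta|<r}|\zeta|^{-1}d\tau\le C\|p\|_\infty r$. The rest
contributes at most
\[
\frac4r\int e^{-Mr^2V/4}\,d\mu\le\frac{16}{Mr^3}=16M^{-1/4}.\qedhere
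\]
\end{proof}

\begin{prop}\label{prop:dbar}
Let $\Theta$ be tame, let $p=|\db\Theta|^2$, and let $\varepsilon>0$. There are
$M$ and $C_\Theta$ such that the following holds for the associated function
$\gamma$. Let $E$ be finite dimensional, and let $g_i\in H^2(\D;E)$ satisfy
$\sum_i\|g_i\|^2\le1$. Suppose that $F\in C^1(\D;E)$ and that, for all $v\in E$,
\begin{equation}\label{eq:dom}
|\langle F,v\rangle|^2\le\sum_i|\langle g_i\circ\Theta,v\rangle|^2,\qquad
|\langle\db F,v\rangle|^2\le\gamma^2p\sum_i|\langle g_i'\circ\Theta,v\rangle|^2 .
\end{equation}
Then there is $g\in H^2(\D;E)$ with $\|g\|\le C_\Theta$ such that, for all finite
data with vectors in $E$,
\begin{equation}\label{eq:error}
\sum_j\frac{|\langle F(\lambda_j)-g(\lambda_j),v_j\rangle|^2}{\gamma(\lambda_j)^2}
\le\varepsilon^2\|\Ev_\Lambda\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Implied constants in this proof depend only on $\Theta$. Define
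\[
u(z)=\int_\D\frac1{z-\zeta}\Bigl(\frac{\delta(\zeta)}{1-\bar\zeta z}\Bigr)^2
\frac{\Gamma(z,\zeta)}{\Gamma(\zeta,\zeta)}\,\db F(\zeta)\,dA(\zeta).
\]
We have $\delta\circ\Theta\asymp\delta$ and
$\sum_i\|g_i'\|^2\lesssim\delta^{-3}$, so $\delta^2\db F$ is bounded. Hence the
integral converges and $u$ is continuous. The factor multiplying the Cauchy kernel
is holomorphic in $z$ and equals $1$ at $z=\zeta$. Thus $\db u=\db F$, and
$g=F-u$ is holomorphic.

Put $W_v=\sum_i|\langle g_i',v\rangle|^2$. By \eqref{eq:dom},
\[
\frac{|\langle u(z),v\rangle|}{\gamma(z)}
\le\int\frac{\delta(\zeta)^2}{\rho(z,\zeta)|1-\bar\zeta z|^3}\,
|\widehat\Gamma(z,\zeta)|\,p(\zeta)^{1/2}W_v(\Theta(\zeta))^{1/2}\,dA(\zeta).
\]
The Cauchy--Schwarz inequality and \eqref{eq:small} give
\begin{equation}\label{eq:CS}
\frac{|\langle u(z),v\rangle|^2}{\gamma(z)^2}
\lesssim M^{-1/4}\int\frac{|\hk_\zeta(z)|^2}{\rho(z,\zeta)}\,
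W_v(\Theta(\zeta))\,\delta(\zeta)\,dA(\zeta).
\end{equation}

We next remove the singular factor. Choose $R$ such that
$d(\Theta(\zeta),\Theta(\zeta'))\le R-1$ whenever $\rho(\zeta,\zeta')\le\frac45$.
Define positive operators $Q(\zeta)$ on $E$ by
\[
\langle Q(\zeta)v,v\rangle=\int_{B(\Theta(\zeta),R)}W_v\,d\tau .
\]
Since $W_v$ is subharmonic,
$W_v(\Theta(\zeta'))\lesssim\langle Q(\zeta)v,v\rangle$ whenever
$\rho(\zeta,\zeta')\le\frac45$. Any two points of the disk
$\{\rho(z,\cdot)\le\frac12\}$ satisfy this condition. So the supremum of
$W_v\circ\Theta$ on that disk is bounded by a multiple of the infimum of
$\langle Qv,v\rangle$ there. Also $\rho(z,\cdot)^{-1}$ has bounded mean on that
disk, and it is at most $2$ elsewhere. Hence \eqref{eq:CS} yields
\begin{equation}\label{eq:pointwise}
\frac{|\langle u(z),v\rangle|^2}{\gamma(z)^2}
\lesssim M^{-1/4}\int|\hk_\zeta(z)|^2\langle Q(\zeta)v,v\rangle\,
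\delta(\zeta)\,dA(\zeta).
\end{equation}

For each $\xi$, the set $\{\zeta:d(\Theta(\zeta),\xi)\le R\}$ has bounded
hyperbolic diameter, and $\delta\asymp\delta(\xi)$ on it. By Fubini's theorem and
the Littlewood--Paley inequality,
\begin{equation}\label{eq:trace}
\int\operatorname{tr}Q(\zeta)\,\delta(\zeta)\,dA(\zeta)
\lesssim\sum_i\int\|g_i'\|^2\delta\,dA\le1 .
\end{equation}
Test $\Ev_\Lambda$ on the functions $\hk_\zeta e$, where $e$ runs through an
eigenbasis of $Q(\zeta)$. This gives
\[
\sum_j|\hk_\zeta(\lambda_j)|^2\langle Q(\zeta)v_j,v_j\rangle
\le\|\Ev_\Lambda\|^2\operatorname{tr}Q(\zeta).
\]
By \eqref{eq:pointwise} and \eqref{eq:trace}, the left side of \eqref{eq:error}
is $\lesssim M^{-1/4}\|\Ev_\Lambda\|^2$. So \eqref{eq:error} holds for large $M$.

It remains to bound $\|g\|$. Sum \eqref{eq:pointwise} over an orthonormal basis
of $E$ and integrate over $|z|=r$. Since $\|\hk_\zeta\|_{H^2}=1$ and
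$\gamma\le1$, \eqref{eq:trace} gives $\int_\T\|u(r\eta)\|^2|d\eta|\lesssim1$. By
Lemma~\ref{lem:U}, there is a bilipschitz $h$ such that $\Theta(r\eta)$ lies in a
nontangential region of fixed aperture with vertex $h(\eta)$. The nontangential
maximal theorem, applied to each coordinate of each $g_i$, and the first
inequality in \eqref{eq:dom} give $\int_\T\|F(r\eta)\|^2|d\eta|\lesssim1$. Both
bounds are uniform in $r$.
\end{proof}

\begin{thm}\label{thm:suff}
One has $\Kw\subset\Pw$, and $T_h\in\Pw$ for every $h\in\BL^+(\T)$.
\end{thm}

\begin{proof}
Both families are closed under inversion, and their members satisfy the
hypotheses of Lemma~\ref{lem:approx}. By Lemma~\ref{lem:UL}, it suffices to prove
(U) and (L) for any $\Phi$ satisfying those hypotheses. In each step we write
$\gamma_0=\inf\gamma>0$.

To prove (U), take $\Theta$ from Lemma~\ref{lem:approx} with $\eta=\frac1{24}$.
By (W3), $\|\Ev_{\Phi(\Lambda)}\|\le2\|\Ev_{\Theta(\Lambda)}\|$. Apply
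Proposition~\ref{prop:dbar} with $\varepsilon=1$. If $f\in H^2(\D;E)$ and
$\|f\|\le\gamma_0$, then $F=f\circ\Theta$ satisfies \eqref{eq:dom} with the single
function $g_1=f/\gamma_0$. Hence
\[
\|\Ev_{\Theta(\Lambda)}f\|\le\|\Ev_\Lambda g\|+\|\Ev_\Lambda\|
\le(C_\Theta+1)\|\Ev_\Lambda\|,
\]
which proves (U).

To prove (L), fix $a>0$. Take a new $\Theta$ from Lemma~\ref{lem:approx} with
$12\eta C_\Phi\le\sqrt a/2$, and apply Proposition~\ref{prop:dbar} with
$\varepsilon=\sqrt a/4$. These choices do not depend on the data. Suppose that
$G_\Lambda\le I$ and $G_{\Phi(\Lambda)}\ge aI$. By (U) and (W3),
$\Ev_{\Theta(\Lambda)}^*$ is bounded below by $\sqrt a/2$. So
$\Ev_{\Theta(\Lambda)}$ has a right inverse $L$ with $\|L\|\le2/\sqrt a$. Let
$(e_j)$ be the standard basis of $\mathbb C^n$. For $x\in\mathbb C^n$ with
$\|x\|=\sqrt a/2$, put
\[
F(z)=\sum_jx_j\,\frac{\Gamma(z,\lambda_j)}{\gamma(\lambda_j)}\,(Le_j)(\Theta(z)).
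\]
Since $\langle(Le_j)(\Theta(\lambda_k)),v_k\rangle$ is $1$ for $j=k$ and $0$
otherwise, $\langle F(\lambda_k),v_k\rangle=\gamma(\lambda_k)x_k$.

By positive definiteness we can write
$\Gamma(z,w)=\sum_i\varphi_i(z)\overline{\varphi_i(w)}$, so that
$\sum_i|\varphi_i|^2=\gamma^2$. Set
\[
g_i=L\Bigl(\bigl(x_j\overline{\varphi_i(\lambda_j)}/\gamma(\lambda_j)\bigr)_j\Bigr).
\]
Then $\sum_i\|g_i\|^2\le\|L\|^2\|x\|^2\le1$. Because $\Gamma$ is holomorphic in
its first variable,
\[
F=\sum_i\varphi_i\,(g_i\circ\Theta),\qquad
\db F=\db\Theta\sum_i\varphi_i\,(g_i'\circ\Theta).
\]
So \eqref{eq:dom} follows from the Cauchy--Schwarz inequality.

Let $\Delta=\operatorname{diag}(\gamma(\lambda_j))$.
Proposition~\ref{prop:dbar} supplies $g$ with $\|g\|\le C_\Theta$ and
$\|x-\Delta^{-1}\Ev_\Lambda g\|\le\varepsilon=\frac12\|x\|$. Therefore
\[
C_\Theta\|\Ev_\Lambda^*\Delta^{-1}x\|
\ge|\langle\Delta^{-1}\Ev_\Lambda g,x\rangle|
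\ge\tfrac12\|x\|^2=\tfrac14\sqrt a\,\|x\|.
\]
By homogeneity, the inequality between the outer terms holds for every $x$. Since
$\Delta\ge\gamma_0I$, we obtain
$G_\Lambda\ge a\gamma_0^2(4C_\Theta)^{-2}I$.
\end{proof}

\section{Harmonic Measure and the Boundary Shadow Kernel}

This section shows that a member of $\Pw$ with trivial boundary shadow has
negligible displacement, and that orientation cannot be reversed. Our test systems
have continuous spectrum, so we first extend Lemma~\ref{lem:UL}.

Let $N$ be a normal operator on a separable Hilbert space with $\|N\|<1$, and let
$Y$ be a bounded operator from that space into another Hilbert space. Put
$G(N)=\sum_{k\ge0}N^{*k}Y^*YN^k$. The operator $Y$ stays fixed when $N$ is
transformed.

\begin{lem}\label{lem:normal}
Let $\Phi\in\Pw$. Then $\|G(\Phi(N))\|\le C_\Phi^2\|G(N)\|$. For every $a>0$
there is $c>0$, independent of $N$ and $Y$, such that $G(N)\le I$ and
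$G(\Phi(N))\ge aI$ imply $G(N)\ge cI$.
\end{lem}

\begin{proof}
Suppose first that $Ne_j=\lambda_je_j$ in an orthonormal basis. Then
\[
\langle G(N)e_k,e_j\rangle=\frac{\langle Ye_k,Ye_j\rangle}{1-\bar\lambda_j\lambda_k}.
\]
So the finite compressions of $G(N)$ and $G(\Phi(N))$ are the complex conjugates
of matrices $G_\Lambda$ and $G_{\Phi(\Lambda)}$ with the same vectors, and
Lemma~\ref{lem:UL} applies to them.

In general, approximate $N$ in norm by simple functions $N_l$ of $N$ with values
in its spectrum. Since $\Phi$ is continuous and all the spectra involved lie in a
fixed compact subdisk, $G(N_l)\to G(N)$ and $G(\Phi(N_l))\to G(\Phi(N))$ in norm.
The assertions follow, with a smaller $c$.
\end{proof}

\begin{thm}\label{thm:nec}
Let $\Psi\in\Pw$.
\begin{enumerate}[\rm(i)]
\item If $h_\Psi=\id$, then $\Psi\in\Kw$.
\item The boundary shadow $h_\Psi$ is not complex conjugation.
\end{enumerate}
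\end{thm}

\begin{proof}
We treat two cases together. In the first, $h_\Psi=\id$ and
$X=\{z:\rho(\Psi(z),z)>\varepsilon\}$ for a given $\varepsilon>0$. In the second,
$h_\Psi(\zeta)=\bar\zeta$ and $X=\D$. We shall prove that $X$ is sparse. This
gives (i), and it gives (ii) by Lemma~\ref{lem:sparse}(iii).

By Lemma~\ref{lem:U}, $d(\Psi(z),z)$ is bounded in the first case and
$d(\Psi(z),\bar z)$ in the second. Fix $s\in(0,1)$. In the first case take it so
small that $\rho(\Psi(w),w)\ge\varepsilon/2$ whenever $w$ is within distance $s$
of $X$. Let $R$ be large, to be chosen below. Take $a_1,\dots,a_n\in X$ with
mutual hyperbolic distances at least $R+2$. We shall bound
$\prod_{l\ge2}\rho(a_1,a_l)$ below, independently of $n$ and of the points. A
maximal $(R+2)$-separated subset of $X$ is then a Carleson sequence, so $X$ is
sparse.

\emph{Step 1: the system.} Put $K_i=B(a_i,s)$ and $K=\bigcup_iK_i$. For
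$w\in K_i$, let $\omega_w$ be harmonic measure at $w$ in
$\Omega_i=\D\setminus\bigcup_{l\ne i}K_l$. Define
\[
Px(w)=\int_Kx\,d\omega_w,\qquad q(w)=1-P1(w)=\omega_w(\T).
\]
The function $q$ is continuous and positive on the compact set $K$. Hence
$\int x\,d\nu=\sum_{k\ge0}P^kx(a_1)$ defines a finite positive measure $\nu$ on
$K$, and
\begin{equation}\label{eq:nu}
\int x\,d\nu=x(a_1)+\int Px\,d\nu .
\end{equation}
In particular,
\begin{equation}\label{eq:nu2}
\int q\,d\nu=1,\qquad \int P|x|^2\,d\nu\le\int|x|^2\,d\nu .
\end{equation}
Let $N$ be multiplication by $z$ on $L^2(\nu)$. Define
$Y=(Y_1,Y_2):L^2(\nu)\to L^2(\nu)\oplus L^2(\nu)$ by
\[
Y_1x(w)=\frac{x(w)}{\hk_w(w)}-\int_K\frac x{\hk_w}\,d\omega_w,\qquad
Y_2x(w)=\int_K\frac{b_w\,x}{\hk_w}\,d\omega_w .
\]
This operator is well defined and bounded by \eqref{eq:nu2}. For
$\psi\in\{\id,\Psi\}$ and $x\in L^2(\nu)$, let $\mathcal N^\psi_j(w)$ be the norm
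on $H^2(\D)$ of the functional $f\mapsto Y_j((f\circ\psi)x)(w)$. Evaluating this
functional on the monomials shows that
\begin{equation}\label{eq:gram}
\langle G(\psi(N))x,x\rangle
=\int\bigl(\mathcal N^\psi_1(w)^2+\mathcal N^\psi_2(w)^2\bigr)\,d\nu(w).
\end{equation}

\emph{Step 2: estimates for $G(N)$.} Let $f$ be a polynomial of norm $1$, let
$w\in K_i$, and put $g=f/\hk_w$. Then $|g(w)|\le1$. The function $|g|^2$ is
majorized by its Poisson integral. That integral is harmonic in $\Omega_i$ and
equals $\|f\|^2$ at $w$. Hence $\int|g|^2d\omega_w\le1$. It follows that
\[
\mathcal N_1^{\id}\le|x|+(P|x|^2)^{1/2},\qquad
\mathcal N_2^{\id}\le(P|x|^2)^{1/2}.
\]
By \eqref{eq:nu2} and \eqref{eq:gram}, $G(N)\le5I$.

Now take $x=1$. Since $\int g\,d\omega_w=g(w)$ and $\int b_wg\,d\omega_w=0$,
\[
Y_1f(w)=\int_\T g\,d\omega_w,\qquad Y_2f(w)=-\int_\T b_wg\,d\omega_w .
\]
Both have modulus at most $q(w)^{1/2}$. Thus
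\begin{equation}\label{eq:null}
\langle G(N)1,1\rangle\le2\int q\,d\nu=2 .
\end{equation}

\emph{Step 3: a lower bound for $G(\Psi(N))$.} Fix $w\in K$. Choose unit vectors
$f_1,f_2\in H^2(\D)$ as follows:
\[
(f_1,f_2)=(b_w\hk_w,\ \hk_w)\ \text{ in the first case},\qquad
(f_1,f_2)=(\hk_{\bar w},\ b_{\bar w}\hk_{\bar w})\ \text{ in the second}.
\]
The sum $Y_1((f_1\circ\Psi)x)(w)+Y_2((f_2\circ\Psi)x)(w)$ equals, respectively,
\begin{gather*}
x(w)\,\frac{\hk_w(\Psi(w))}{\hk_w(w)}\,b_w(\Psi(w))
+\int_Kx\,\frac{\hk_w\circ\Psi}{\hk_w}\,(b_w-b_w\circ\Psi)\,d\omega_w,\\
x(w)\,\frac{\hk_{\bar w}(\Psi(w))}{\hk_w(w)}
+\int_Kx\,\frac{\hk_{\bar w}\circ\Psi}{\hk_w}\,
\bigl(b_w\cdot(b_{\bar w}\circ\Psi)-1\bigr)\,d\omega_w .
\end{gather*}
By \eqref{eq:local}, all the quotients of kernels have modulus comparable to $1$,
with constants depending only on $\Psi$. In the first case
$|b_w(\Psi(w))|\ge\varepsilon/2$.

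If $z\in K$ is in the support of $\omega_w$, then $d(z,w)\ge R$, and so
$\delta(b_w(z))\le4e^{-R}$. In the first case, $b_w(\Psi(z))$ is at bounded
hyperbolic distance from $b_w(z)$. In the second, $b_{\bar w}(\Psi(z))$ is at
bounded hyperbolic distance from $b_{\bar w}(\bar z)=\overline{b_w(z)}$. By
\eqref{eq:local}, the last factor in either integrand is therefore $O(e^{-R})$.
Consequently
\[
c_1|x|\le\mathcal N_1^\Psi+\mathcal N_2^\Psi+C_1e^{-R}(P|x|^2)^{1/2}
\qquad\nu\text{-a.e.},
\]
where $c_1,C_1>0$ depend only on $\Psi$ and $\varepsilon$. Choose $R$ with
$C_1e^{-R}\le c_1/2$. Taking norms in $L^2(\nu)$ and using \eqref{eq:nu2} and
\eqref{eq:gram}, we get $G(\Psi(N))\ge\frac18c_1^2I$.

\emph{Step 4: the Carleson condition.} Lemma~\ref{lem:normal}, applied after
scaling $Y$, gives $G(N)\ge cI$ with $c>0$ depending only on $\Psi$ and
$\varepsilon$. By \eqref{eq:null}, $\nu(K)\le2/c$. Let $r=\tanh(s/2)$ be the
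pseudohyperbolic radius of the disks $K_l$, and put
\[
u_l(z)=\min\Bigl\{1,\frac{\log\rho(z,a_l)}{\log r}\Bigr\},\qquad U=\sum_lu_l .
\]
For $l\ne i$, the function $u_l$ is harmonic in $\Omega_i$, continuous on
$\overline\D$, and zero on $\T$. Hence, for $w\in K_i$,
\[
U(w)=1+\sum_{l\ne i}Pu_l(w)\le1+PU(w).
\]
By \eqref{eq:nu}, $U(a_1)=\int(U-PU)\,d\nu\le\nu(K)\le2/c$. Thus
$\prod_{l\ge2}\rho(a_1,a_l)\ge r^{2/c}$, as required.
\end{proof}

\section{Classification for Countably Many Orbits}

We combine the preceding two sections and express the result in terms that do not
refer to an extension operator.

\begin{thm}\label{thm:main}
For an arbitrary mapping $\Phi:\D\to\D$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Phi\in\Pw$.
\item $\Phi$ is a uniform homeomorphism, $1-|\Phi(z)|^2\asymp1-|z|^2$, and
$\alpha_\Phi$ is negligible.
\item $\Phi$ is a uniform homeomorphism, and $\rho(\Phi,T_h)$ is negligible for
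some $h\in\BL^+(\T)$.
\end{enumerate}
In this case $h=h_\Phi$.
\end{thm}

\begin{proof}
Since $T_h$ is a uniform homeomorphism, (iii) says precisely that
$T_h^{-1}\circ\Phi\in\Kw$. In particular, it implies $\Phi\in\U$ and $h_\Phi=h$.
As $\Pw$ is a group, Theorem~\ref{thm:suff} shows that (iii) implies (i).

Assume (i). By (W1) and Lemma~\ref{lem:U}, $h=h_\Phi$ is bilipschitz. If $h$
reversed orientation, then $g(\zeta)=h(\bar\zeta)$ would lie in $\BL^+(\T)$. The
mapping $T_g^{-1}\circ\Phi\in\Pw$ would then have boundary shadow
$\zeta\mapsto\bar\zeta$, contrary to Theorem~\ref{thm:nec}(ii). So
$h\in\BL^+(\T)$, and Theorem~\ref{thm:nec}(i) gives $T_h^{-1}\circ\Phi\in\Kw$.
This is (iii).

It remains to compare (ii) and (iii). Under (ii), $\alpha_\Phi$ takes arbitrarily
small values, so a comparison of winding numbers shows that $\Phi$ preserves
orientation. Under either condition, therefore, $\Phi\in\U$ and
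$h=h_\Phi\in\BL^+(\T)$.

Sparse sets are closed under finite unions and subsets. Hence a function is
negligible if and only if it tends to zero along every ultrafilter $\mathfrak u$
on $\D$ that contains no sparse set. Note also that if $\beta$ is negligible, then
so is $a\mapsto\sup_{B(a,R)}\beta$. Fix such an ultrafilter, and put
\[
F_a=b_{T_h(a)}\circ T_h\circ b_a^{-1},\qquad
\widetilde F_a=b_{T_h(a)}\circ\Phi\circ b_a^{-1}.
\]
These mappings and their inverses are equicontinuous for $\rho$ and move $0$ by a
bounded hyperbolic distance. Along $\mathfrak u$ they converge locally uniformly
to homeomorphisms $F$ and $\widetilde F$ of $\D$. By Lemma~\ref{lem:U}, the two
limits are at bounded hyperbolic distance from each other.

Let $\Theta_0$ be as in Lemma~\ref{lem:model}. On each $B(0,R)$, the mapping $F$
is also the uniform limit along $\mathfrak u$ of
$b_{T_h(a)}\circ\Theta_0\circ b_a^{-1}$. By the chain rule and \eqref{eq:local},
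the $\db$ derivative of this function has squared $L^2$ norm on $B(0,R)$ at most
\[
C_R\int_{B(a,R)}|\db\Theta_0|^2\,d\tau .
\]
This tends to zero along $\mathfrak u$ by Lemma~\ref{lem:sparse}(ii). Thus $F$ is
holomorphic, and so $F\in\Aut(\D)$.

If (iii) holds, then $\widetilde F=F$, and $\alpha_\Phi\to0$ along $\mathfrak u$.
If (ii) holds, then on every hyperbolic unit disk $\widetilde F$ is a uniform
limit of automorphisms. So $\widetilde F$ is holomorphic and belongs to
$\Aut(\D)$. Two automorphisms at bounded distance have the same boundary values
and hence coincide. Therefore $\rho(\Phi(a),T_h(a))$ tends to
$\rho(\widetilde F(0),F(0))=0$ along $\mathfrak u$. Since $\mathfrak u$ was
arbitrary, (ii) and (iii) are equivalent.
\end{proof}

\begin{cor}\label{cor:semi}
The homomorphism $\Phi\mapsto h_\Phi$ maps $\Pw$ onto $\BL^+(\T)$, has kernel
$\Kw$, and is split by $h\mapsto T_h$. Thus every $\Phi\in\Pw$ is uniquely of the
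form $\Psi\circ T_h$ with $\Psi\in\Kw$ and $h\in\BL^+(\T)$, and
\[
\Pw\cong\Kw\rtimes\BL^+(\T).
\]
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:suff} and~\ref{thm:main} with
$T_{g\circ h}=T_g\circ T_h$.
\end{proof}

\begin{cor}
If $\Phi\in\Pw$, then
\[
\lim_{r\to1^-}\frac{1-|\Phi(r\zeta)|}{1-r}=|h_\Phi'(\zeta)|
\qquad\text{for almost every }\zeta\in\T .
\]
The radial extension $E_h(r\zeta)=rh(\zeta)$ belongs to $\Pw$ if and only if $h$
is a rotation.
\end{cor}

\begin{proof}
A Carleson sequence satisfies the Blaschke condition. By the Borel--Cantelli
lemma, almost every radius therefore meets a given sparse set in a relatively
compact subset of $\D$. Hence $\rho(\Phi,T_{h_\Phi})\to0$ along almost every
radius, and the formula follows from \eqref{eq:ratio}. If $E_h\in\Pw$, then
$h\in\BL^+(\T)$ and $|h'|=1$ almost everywhere, so $h$ is a rotation. The converse
is clear.
\end{proof}

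The class $\Pw$ does not change if diagonal operators are replaced by normal ones.

\begin{cor}
Let $\Phi\in\Pw$, and let $A$ be a normal operator on a separable Hilbert space
whose spectral measure is carried by $\D$. Then
$\mathcal G_\omega(\Phi(A))=\mathcal G_\omega(A)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(ii), the mapping
$\Phi^\sharp(z)=\overline{\Phi(\bar z)}$ lies in $\Pw$, and
$\Phi(A)^*=\Phi^\sharp(A^*)$. Let $(f_i)\in\mathcal G_\omega(A)$ and
$Yx=(\langle x,f_i\rangle)_i$. Let $N$ be the restriction of $A^*$ to the spectral
subspace of $\{|z|\le r\}$. Lemma~\ref{lem:normal}, applied to $\Phi^\sharp$ and
its inverse, gives the frame inequalities for $\{\Phi(A)^nf_i\}$ on this subspace,
with bounds independent of $r<1$. They extend to the whole space by density. The
reverse inclusion follows by using $\Phi^{-1}$.
\end{proof}

The next example shows how the Carleson condition distinguishes $\Pw$ from
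$\mathcal P$, even among diffeomorphisms with identity boundary values.

\begin{example}
Let $\chi\ne\id$ be a diffeomorphism of $\D$ equal to the identity outside
$B(0,\frac12)$, and let $(a_n)$ have mutual hyperbolic distances at least $3$. Put
$\Psi=b_{a_n}^{-1}\circ\chi\circ b_{a_n}$ on $B(a_n,1)$ and $\Psi=\id$ elsewhere.
Then $\Psi$ is a uniform homeomorphism with bounded displacement. So it always
belongs to $\mathcal P$, by \cite[Theorem~5.6]{Wu1}. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:sparse}(i), it belongs to $\Pw$ if and only if $(a_n)$ is a
Carleson sequence.
\end{example}

\section{Arbitrary Preservers of Carleson Sequences}

We finally classify $\mathcal Q$. The main step is to show that its members, which
may be discontinuous and nonsurjective, are quasi-isometries of the hyperbolic
plane.

For a mapping $\Phi$, consider the condition
\begin{equation}\label{eq:collision}
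\rho(z_n,w_n)\to0\iff\rho(\Phi(z_n),\Phi(w_n))\to0
\qquad\text{whenever }|z_n|,|w_n|\to1 .
\end{equation}
We use three known facts.
\begin{enumerate}[(F1)]
\item The kernel $\mathcal K=\{\Psi\in\mathcal P:h_\Psi=\id\}$ consists exactly of
the injective mappings that satisfy \eqref{eq:collision} and
$\sup_zd(\Psi(z),z)<\infty$ \cite[Proposition~5.4 and Theorem~5.6]{Wu1}.
\item A uniform homeomorphism belongs to $\mathcal Q$ if and only if its boundary
map belongs to $\SQS(\T)$. This is proved in \cite[Section~2]{Wu2} on the basis of
\cite{AZ,GN}.
\item A quasi-isometry of $(\D,d)$ with coarsely dense image has a limit at every
boundary point, and its boundary map is a quasisymmetric homeomorphism of either
orientation. Two such quasi-isometries with the same boundary map are at bounded
distance from each other. These facts are classical; see \cite{GH}.
\end{enumerate}

\begin{prop}\label{prop:qi}
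Every $\Phi\in\mathcal Q$ is injective, satisfies \eqref{eq:collision}, and is a
quasi-isometry of $(\D,d)$ with coarsely dense image.
\end{prop}

\begin{proof}
Two distinct points can be included in a Carleson sequence, so $\Phi$ is
injective. An infinite Carleson sequence tends to the boundary, and every sequence
tending to the boundary has a Carleson subsequence. It follows that
\begin{equation}\label{eq:proper}
|z_n|\to1\iff|\Phi(z_n)|\to1 .
\end{equation}
Suppose that $|z_n|,|w_n|\to1$ and $\inf_n\rho(z_n,w_n)>0$. Select pairs
inductively so that both points of the $k$th pair have pseudohyperbolic distance
at least $1-4^{-k}$ from all earlier points. The selected pairs form a Carleson
sequence. Applying this observation to points or to their images, and using that
Carleson sequences are separated, proves \eqref{eq:collision}.

By \eqref{eq:collision} near the boundary and \eqref{eq:proper} on compact sets,
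there is $\eta>0$ such that $d(\Phi(z),\Phi(w))$ is bounded for $d(z,w)\le\eta$.
Hence $d(\Phi(z),\Phi(w))\lesssim1+d(z,w)$.

\emph{Claim.} Let $|a_n|\to1$, and let $d(\Phi(a_n),y_n)$ be bounded. Then, along
a subsequence, there are $z_n$ with $d(z_n,a_n)$ bounded and
$\rho(\Phi(z_n),y_n)\to0$.

To see this, put $F_n=b_{\Phi(a_n)}\circ\Phi\circ b_{a_n}^{-1}$. These mappings
are locally bounded in the hyperbolic metric, uniformly in $n$. By
\eqref{eq:collision}, they are asymptotically equicontinuous on compact sets. The
Arzel\`a--Ascoli argument, in the form of \cite[Lemma~4.2]{Wu1}, gives a
subsequence converging locally uniformly to a continuous $F:\D\to\D$. By
\eqref{eq:collision} again, for every $\varepsilon>0$ there is $\eta>0$ such that,
for all $u,v\in\D$,
\[
\rho(F(u),F(v))<\eta\ \Longrightarrow\ \rho(u,v)\le\varepsilon .
\]
Thus $F$ is injective, and its image is closed by completeness. The image is open
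by invariance of domain, so $F$ is onto. Pass to a further subsequence with
$b_{\Phi(a_n)}(y_n)\to F(u)$ for some $u\in\D$, and take $z_n=b_{a_n}^{-1}(u)$.
This proves the claim.

Suppose that $d(\Phi(a_n),\Phi(w_n))$ is bounded while $d(a_n,w_n)\to\infty$. By
\eqref{eq:proper}, both $a_n$ and $w_n$ tend to the boundary. The claim with
$y_n=\Phi(w_n)$, followed by \eqref{eq:collision}, gives $\rho(z_n,w_n)\to0$. This
contradicts the boundedness of $d(z_n,a_n)$. Therefore a bound on
$d(\Phi(z),\Phi(w))$ implies a bound on $d(z,w)$.

Next suppose that the continuous function $y\mapsto d(y,\Phi(\D))$ is unbounded.
On each annulus $r<|y|<1$ it then takes the value $0$ and values greater than $1$.
So there are $y_n$ with $|y_n|\to1$ and $d(y_n,\Phi(\D))=1$. Choose $a_n$ with
$d(\Phi(a_n),y_n)\le2$. Then $|a_n|\to1$ by \eqref{eq:proper}, and the claim is
contradicted. Hence $\Phi(\D)$ is coarsely dense.

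Choose $\Xi:\D\to\D$ with $d(\Phi(\Xi(y)),y)$ bounded. By what we have proved,
$d(\Xi(\Phi(z)),z)$ is bounded, and $d(\Xi(y),\Xi(y'))$ is bounded for
$d(y,y')\le1$. Subdividing a geodesic gives
$d(z,w)\lesssim1+d(\Phi(z),\Phi(w))$.
\end{proof}

\begin{thm}\label{thm:Q}
An arbitrary mapping $\Phi:\D\to\D$ preserves Carleson sequences in both
directions if and only if $\Phi=\Psi\circ T_h$ with $\Psi\in\mathcal K$ and
$h\in\SQS(\T)$. The factorization is unique, with
$h(\zeta)=\lim_{z\to\zeta}\Phi(z)$, and
\[
\mathcal Q\cong\mathcal K\rtimes\SQS(\T)
\]
as monoids. Moreover, $1-|\Phi(z)|^2\asymp1-|z|^2$ if and only if $h$ is
bilipschitz.
\end{thm}

\begin{proof}
If $h\in\SQS(\T)$, then $T_h\in\mathcal Q$ by Lemma~\ref{lem:arc} and (F2). Since
$\mathcal K\subset\mathcal Q$, every $\Psi\circ T_h$ of the stated form lies in
$\mathcal Q$.

Conversely, let $\Phi\in\mathcal Q$. By Proposition~\ref{prop:qi} and (F3), it has
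a quasisymmetric boundary map $h$. By Lemma~\ref{lem:arc}, $T_h$ is a uniform
homeomorphism, and hence a quasi-isometry, with the same boundary map. So
$\Psi=\Phi\circ T_h^{-1}$ has bounded displacement. It is also injective and
satisfies \eqref{eq:collision}, whence $\Psi\in\mathcal K$ by (F1). For every
$\Lambda$,
\[
\Lambda\in\mathcal C\iff\Psi(T_h(\Lambda))\in\mathcal C
\iff T_h(\Lambda)\in\mathcal C .
\]
Thus $T_h\in\mathcal Q$, and (F2) gives $h\in\SQS(\T)$.

In any such factorization, $\Psi$ has bounded displacement. So $h$ is the boundary
map of $\Phi$, and uniqueness follows. The boundary map defines a monoid
homomorphism $\mathcal Q\to\SQS(\T)$ with kernel $\mathcal K$ and section
$h\mapsto T_h$. This gives the semidirect product, with $h$ acting by
$\Psi\mapsto T_h\circ\Psi\circ T_h^{-1}$. Finally,
$\delta\circ\Phi\asymp\delta\circ T_h$. By \eqref{eq:ratio}, this is comparable to
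$\delta$ exactly when $|h(I)|\asymp|I|$ for all arcs $I$, that is, when $h$ is
bilipschitz.
\end{proof}

\end{document}
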